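\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{alemma}{Lemma}
\renewcommand{\thealemma}{A\arabic{alemma}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The Long-Run Limits of Rating Agents\\ with Career Concerns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal repeatedly rates several agents whose only reward is the market's estimate of their talents. I characterize the efforts that arbitrary rating systems can sustain as the agents become patient, for general distributions of talent and noise. Each agent's largest sustainable effort cost is the infimum, over a coefficient of risk aversion, of two one-period quantities: the risk premium of news about his talent plus the best certainty equivalent of a break-even incentive contract. All agents reach their limits simultaneously, and public ratings do as well as confidential ones. The limit has a closed form under normality, and for every prior when effort is uncapped. In Holmstr\"om's Gaussian model with mean-reverting talent, effort that does not respond to history is bounded at all discount factors. Yet public ratings with finitely many grades sustain every effort profile in the limit, including the first best, however small the uncertainty about talent.
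\end{abstract}

\section{Introduction}

How much work can reputation buy? Fama (1980) argued that a labor market that keeps revising its opinion of a manager can replace an incentive contract. Holmstr\"om (1999) showed that, when the market sees output, this is true only in special cases. Often, however, the market sees a rating, and the organization decides how ratings are produced. Fama's question then becomes one of design: what is the most that any rating system can achieve over a career?

The main existing answers restrict either the horizon or the ratings. Yildirim (2026) studies one round of effort by several agents. He solves the Gaussian case, bounds effort for other priors, and shows that making ratings public weakens incentives. H\"orner and Lambert (2021) study one long-lived agent and optimize over Gaussian rating processes, under which effort does not respond to past performance. In an unrestricted dynamic design, each rating changes the meaning of all later ratings, and effort may depend on the entire past.

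This paper solves the unrestricted problem for patient agents. The baseline model contains the infinite repetition of Yildirim's. Talent and noise may be non-Gaussian and correlated across agents, effort may be capped, and markets remember every rating they have seen. Theorem~\ref{thm:main} shows that an effort profile is sustainable if and only if each agent's effort cost is at most
\[
C_i^*=\inf_{\lambda\in[0,\infty]}\{R_i(\lambda)+F_i(\lambda)\}.
\]
Here $R_i(\lambda)$ is the risk premium that a person with constant absolute risk aversion $\lambda$ would attach to one period's news about agent $i$'s talent. The term $F_i(\lambda)$ is the highest certainty equivalent that the same person would attach to the pay from a one-period contract on which agent $i$ just breaks even.

Everyone in the model is risk neutral, and $\lambda$ is only a way of measuring tails. Bayes' rule allows a long run of low wages only if that run is improbable in equilibrium, and $R_i$ measures how improbable it must be. The term $F_i$ measures how improbable the principal can make a shirker's record.

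The characterization has three implications. First, the sustainable set is a box, and it is the same under public and confidential ratings. The cost of publicity and the trade-off among agents both vanish with patience. Second, without an effort cap, the prior matters only through the worst news that output can convey. Third, the construction behind the theorem also works with Holmstr\"om's technology, in which output depends on the whole stock of a mean-reverting Gaussian talent. There, public ratings sustain every effort profile (Theorem~\ref{thm:folk}). In this sense Fama's conclusion holds once ratings are designed.

\medskip
\noindent\textbf{Related literature.} The closest papers are Yildirim (2026), from whom I take the one-period environment, the wage rule, and the two regimes, and H\"orner and Lambert (2021). Dewatripont et al.\ (1999), Rodina (2017), and Saeedi and Shourideh (2020) compare or design signals for a single effort decision. Ekmekci (2011), Vong (2019), and Bar-Isaac and Deb (2021) show how ratings or intermittent monitoring sustain effort when customers care about what the agent will do. Here the market pays for talent alone, so without uncertainty about talent no effort is sustainable at any discount factor.

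Several tools come from repeated games. Tracking promised utility and reviewing accumulated performance go back to Radner (1985) and Spear and Srivastava (1987); Chassang (2013) uses a running account to cope with limited liability. I steer a vector of accounts one direction at a time, as in Blackwell (1956) and Fudenberg and Levine (1994), and balance incentives across agents as in Fudenberg et al.\ (1994). Gossner (2011) and Sugaya and Wolitzky (2023) bound equilibrium behavior by statistical divergences. One step below uses a rare large payment in the manner of Mirrlees (1999). The new difficulty is that the principal does not choose rewards. They are posterior means, subject to Bayes plausibility (Kamenica and Gentzkow 2011) after every history. The formula for $C_i^*$ and the method of controlling beliefs in Section~\ref{sec:public} are, to my knowledge, new.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:char} the characterization. Section~\ref{sec:public} describes the rating system, Section~\ref{sec:ext} treats Holmstr\"om's technology, and Sections~\ref{sec:disc} and~\ref{sec:conc} discuss scope and open questions. Proofs are in the Appendix.

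\section{Baseline model: repeated ratings}\label{sec:model}

There are $n\ge1$ agents and periods $t=1,2,\dots$. Agent $i$ privately chooses effort $a_{it}\in A_i=[0,\bar a_i]$ at cost $c_i(a_{it})=a_{it}^2/(2\gamma_i)$. The cap $\bar a_i>0$ may be infinite, in which case $A_i=\R_+$. The vectors of talents and outputs are
\begin{equation}\label{eq:tech}
\eta_t=\rho\eta_{t-1}+\xi_t,\qquad Y_t=\xi_t+a_t+\varepsilon_t,
\end{equation}
where $\eta_0=0$ and $0\le\rho<1$. The unobserved pairs $(\xi_t,\varepsilon_t)$ are i.i.d.\ over time, with zero means and finite variances. When $\rho=0$, each period is a copy of Yildirim's model. When $\rho>0$, output measures newly acquired skill, which keeps part of its value later. Section~\ref{sec:ext} lets output depend on $\eta_t$ instead.

Write $X_t=\xi_t+\varepsilon_t$ for base output, and let
\[
z_t\equiv\frac{\E[\xi_t\mid X_t]}{1-\rho}
\]
be the \textbf{talent news} of period $t$, summed over the periods it affects. I drop time subscripts for generic draws, and $e_i$ is the $i$th unit vector.

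\begin{assumption}\label{ass}
(i) $X$ has a strictly positive density $f$, and no $z_i$ is almost surely zero. (ii) If $\bar a_i<\infty$, every moment of the likelihood ratio $f(X-de_i)/f(X)$ is bounded over $|d|\le\bar a_i$.
\end{assumption}

Part (ii) holds, for example, when noise is nondegenerate normal and independent of talent, whatever the distribution of talent. Neither log-concavity nor affiliation is required.

Before period 1 and after each period, the principal may draw an independent random variable. The \textbf{internal history} $\F_t$ consists of all outputs and draws through period $t$. The principal and the agents observe it, and markets do not. A strategy for agent $i$ makes $a_{it}$ a function of $\F_{t-1}$. The principal commits to a \textbf{rating system}, which makes each rating $r_{it}$ an arbitrary measurable function of $\F_t$.

Let $\M_{it}$ be the information of agent $i$'s market. Under \textbf{confidential ratings} it is generated by $r_{i1},\dots,r_{it}$. Under \textbf{public ratings} it is generated by all agents' ratings through period $t$. Since ratings can be vectors, any public system can be reproduced confidentially. The wage is
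\[
w_{it}=\E[\eta_{it}\mid\M_{it}],
\]
computed under the conjectured strategies. Agent $i$'s payoff is
\[
(1-\delta)\,\E\sum_{t}\delta^{t-1}\big(w_{it}-c_i(a_{it})\big).
\]
In an \textbf{equilibrium}, conjectures are correct, payoffs are finite, and no agent gains from another strategy. Because $f>0$, all strategy profiles induce the same null sets of finite histories, so off-path beliefs play no role.

\begin{definition}
A profile $a\in\prod_iA_i$ is \textbf{sustainable} if, for every $\alpha>0$ and all $\delta$ close enough to one, some rating system has an equilibrium with $(1-\delta)\sum_t\delta^{t-1}\E|a_t-a|^2\le\alpha$.
\end{definition}

The sustainable set is closed, by the triangle inequality. The principal maximizes expected discounted average total effort.

\section{Characterization}\label{sec:char}

For an integrable random variable $Z$ and $0<\lambda<\infty$, define the certainty equivalent
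\[
\CE_\lambda(Z)\equiv-\frac1\lambda\ln\E e^{-\lambda Z},
\]
with $\CE_0(Z)\equiv\E Z$ and $\CE_\infty(Z)\equiv\essinf Z$. It is decreasing in $\lambda$, is concave in $Z$, and weakly rises when $Z$ is replaced by a conditional expectation. The \textbf{risk premium} of agent $i$'s talent news is
\[
R_i(\lambda)\equiv-\CE_\lambda(z_i)\in[0,\infty].
\]

\begin{definition}
A \textbf{break-even score} for agent $i$ and effort $a\in A_i$ is a bounded measurable function $g:\R^n\to\R$ such that
\begin{equation}\label{eq:be}
\E g(X+a'e_i)\le c_i(a')\quad\text{for all }a'\in A_i,\text{ with equality at }a'=a.
\end{equation}
Let $F_i(\lambda)$ be the supremum of $\CE_\lambda(g(X+ae_i))$ over all such pairs $(a,g)$.
\end{definition}

An agent paid $g$ in cash would be willing to choose $a$ and would earn no rent. The score may use peer output as a benchmark. The endpoint values are $F_i(0)=c_i(\bar a_i)$, by Lemma~\ref{lem:scores}, and $F_i(\infty)=0$, by \eqref{eq:be} at $a'=0$. Set
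\begin{equation}\label{eq:cap}
C_i^*\equiv\inf_{\lambda\in[0,\infty]}\{R_i(\lambda)+F_i(\lambda)\},\qquad a_i^*\equiv\sqrt{2\gamma_iC_i^*}.
\end{equation}

\begin{theorem}[Long-run limits]\label{thm:main}
Under either public or confidential ratings:
\begin{enumerate}
\item[(i)] For every $\delta$, every rating system, and every equilibrium,
\[
(1-\delta)\sum_t\delta^{t-1}\E c_i(a_{it})\le C_i^*\quad\text{for all }i.
\]
\item[(ii)] A profile $a$ is sustainable if and only if $a_i\le a_i^*$ for all $i$.
\end{enumerate}
Hence the principal's value never exceeds $\sum_ia_i^*$ and converges to it as $\delta\to1$.
\end{theorem}

Part (i) follows from two opposing inequalities. The first says that no rating system makes cumulative wages riskier than cumulative talent news.

\begin{lemma}[Bayes plausibility limits risk]\label{lem:tails}
Let $S_{it}=w_{i1}+\dots+w_{it}$. For $0<\lambda<\infty$, $\CE_\lambda(S_{it})\ge-tR_i(\lambda)$.
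\end{lemma}

The second says that costly effort requires risk. Let $V_{it}$ be the expectation of $\sum_{s>t}\delta^{s-t-1}(w_{is}-c_i(a_{is}))$ given $\F_t$.

\begin{lemma}[Incentives require risk]\label{lem:risk}
If $\bar a_i<\infty$ and $0<\lambda<\infty$, then in every equilibrium
\[
\CE_\lambda(S_{it}+\delta V_{it})\le\CE_\lambda(S_{i,t-1}+V_{i,t-1})+F_i(\lambda).
\]
\end{lemma}

To see how they combine, ignore discounting. An agent who bears cost $C$ per period pays off $C$ of his remaining burden each period. By Lemma~\ref{lem:risk}, the certainty equivalent of his position improves by at most $F_i$ per period. The difference must be a risk premium, and by Lemma~\ref{lem:tails} wages supply at most $R_i$ of it. Part (ii) says that these inequalities, taken over all $\lambda$, are the only obstacles.

\begin{corollary}[Uncapped effort]\label{cor:nocap}
If $\bar a_i=\infty$, then $C_i^*=-\essinf z_i$.
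\end{corollary}

Thus, with the effort set of Holmstr\"om (1999) and Yildirim (2026), a single constraint survives: the agent could stop working and accept the worst possible reputation forever. A principal who could dictate wages, subject only to their zero mean and to that floor, could do no better.

\medskip
\noindent\textbf{Gaussian environment.} Suppose $(\xi,\varepsilon)$ is jointly normal. Let $J_i=(\Var(X)^{-1})_{ii}$ be the Fisher information about agent $i$'s effort, and let $a_i^\circ\equiv\gamma_i\sqrt{J_i\Var(z_i)}$.

\begin{corollary}[Closed form]\label{cor:gauss}
If $\bar a_i\le a_i^\circ$, then $a_i^*=\bar a_i$. Otherwise,
\[
a_i^*=\sqrt{a_i^\circ\,(2\bar a_i-a_i^\circ)}.
\]
\end{corollary}

With $\rho=0$ and one round of effort, the best confidential rating yields the average of $a_i^\circ$ and full-disclosure effort, which is at most $a_i^\circ$ (Yildirim 2026, Proposition 2). The long-run limit exceeds $a_i^\circ$ whenever the cap does. It also rises with the cap even though it lies strictly below it. Spare capacity lets the principal occasionally assign very demanding work, on which shirking is conspicuous.

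Table 1 applies the formula to an example of Yildirim's. First-best effort, which maximizes $a_i-c_i(a_i)$, is $\gamma_i$. In this example it is sustainable once the caps are 16 percent above it.

\begin{center}
\textbf{Table 1. One Round versus the Long Run}\\[4pt]
\begin{tabular}{lccc}
\hline\hline
 & $a_1$ & $a_2$ & $a_3$\\ \hline
One round, public & 0.15 & 0.15 & 4.49\\
One round, confidential & 0.50 & 0.50 & 4.50\\
Long run, either regime, $\bar a_i=\gamma_i$ & 0.91 & 0.91 & 8.17\\
First best & 1 & 1 & 9\\ \hline\hline
\end{tabular}\\[4pt]
\parbox{0.85\textwidth}{\footnotesize\textit{Note.} $\rho=0$ and $\gamma=(1,1,9)$. Talents have unit variances and correlation $0.6$, and noise is independent standard normal. The first two rows are from Yildirim (2026, Section 4). Here $a_i^\circ\approx0.580\gamma_i$.}
\end{center}

\section{Public ratings}\label{sec:public}

The sufficiency half of Theorem~\ref{thm:main} rests on the following result.

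\begin{proposition}[Implementation]\label{prop:impl}
Suppose $0<a_i<a_i^*$ for all $i$. There are a finite set of grades and a finite set of effort profiles with the following property. For every $\alpha>0$ and all $\delta$ close enough to one, a public rating system with these grades has an equilibrium that uses only these profiles and in which the discounted frequency of $a_t\ne a$ is at most $\alpha$.
\end{proposition}

The principal keeps an internal \textbf{ledger} $D\in\R^n$. Each period she charges every agent his target cost $C_i=c_i(a_i)$ and the value of whatever the current rating adds to his reputation. She credits him with a break-even score. If the ledger stays bounded after every history, an agent's discounted wages equal his discounted scores minus a constant. Following the assignment is then exactly optimal against all dynamic deviations.

While the ledger is near zero, the principal assigns $a$ and truthfully reports a coarse version of the talent news $z$. When the ledger strays in a direction $u$, she changes assignments and tilts the distribution of grades, approximately in proportion to $e^{-\lambda u\cdot r}$. The intensity $\lambda$ grows with $|D|$. At the outer edge she issues the worst grade for that direction, which keeps the ledger bounded.

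The difficulty is that a distorted grade punishes only if the market believes it. Belief must survive even the endless string of bad grades that a persistent shirker generates. The exponential tilt achieves this. Weight each ledger state by roughly $e^{\lambda u\cdot D}$. A grade $r$ multiplies that state's relative likelihood by a factor proportional to $e^{-\lambda u\cdot r}$. It also moves the ledger by about $r$, which multiplies the weight by $e^{\lambda u\cdot r}$. The two effects cancel \emph{for every grade}. The weighted likelihood of distortion therefore shrinks, whatever the market sees, provided that the vector $g$ of scores satisfies
\begin{equation}\label{eq:H}
u\cdot C<\CE_\lambda(u\cdot g)-\CE_\lambda(u\cdot z).
\end{equation}
The market then takes every grade nearly at face value.

Condition \eqref{eq:H} also explains why the sustainable set is a box. For $u=e_i$, it can be met exactly when $C_i<R_i(\lambda)+F_i(\lambda)$. If $u$ involves two or more agents, the principal can charge one agent's luck to another's account, so that $u\cdot g$ is riskless. Such directions impose no further restriction, however talents are correlated.

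\section{Extension: Holmstr\"om's technology}\label{sec:ext}

Now let output depend on the stock of talent:
\begin{equation}\label{eq:holm}
\eta_t=\rho\eta_{t-1}+\xi_t,\qquad Y_t=\eta_t+a_t+\varepsilon_t,\qquad 0<\rho<1.
\end{equation}
Effort is uncapped. The shocks $\xi_t\sim N(0,\Sigma_\xi)$ and $\varepsilon_t\sim N(0,\Sigma_\varepsilon)$ are independent, with positive definite covariance matrices. Learning starts in its steady state: $\eta_0\sim N(0,P)$, independently of the shocks, where $P^{-1}=(\rho^2P+\Sigma_\xi)^{-1}+\Sigma_\varepsilon^{-1}$. The rest of the model is unchanged.

As a benchmark, consider effort that does not respond to history. This is the case under full disclosure and under linear ratings.

\begin{proposition}[Deterministic effort]\label{prop:det}
Under \eqref{eq:holm}, in either regime and for every $\delta$, any equilibrium with deterministic effort paths satisfies
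\[
(1-\delta)\sum_t\delta^{t-1}a_{it}^2\le\frac{\gamma_i^2(\Sigma_\varepsilon^{-1})_{ii}(\Sigma_\xi)_{ii}}{(1-\rho)^2(1-\rho^2)}.
\]
\end{proposition}

When talent varies little, such equilibria produce almost no effort, however patient the agents are. Unrestricted ratings face no such limit.

\begin{theorem}[Folk theorem for career concerns]\label{thm:folk}
Under \eqref{eq:holm}, every $a\in\R^n_+$ is sustainable by public ratings with finitely many grades. In particular, the first best is sustainable for all $\Sigma_\xi$, $\Sigma_\varepsilon$, and $\rho$.
\end{theorem}

The new obstacle is the ratchet effect. A deviation biases the principal's estimate of talent, so the agent holds private information from then on. I group periods into review cycles and score each agent's output against his own output in a \emph{later} period, in which he is told to rest. This removes inherited talent from the score, and working in the rest period can only hurt him. The ledger then operates cycle by cycle.

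\section{Discussion: rating systems in practice}\label{sec:disc}

The construction separates two records. The external rating is coarse and usually accurate. The internal file determines workloads, with relief after good performance and demanding assignments after poor performance. Only a large accumulated shortfall seriously distorts the external rating. This resembles a performance improvement plan, and it suggests a purpose for one: the plan makes an undeserved bad rating rare, so that bad ratings remain credible. Publishing ratings costs a patient organization nothing, as long as the internal file stays internal.

The results rely on commitment to a randomized rule and on markets seeing only ratings. The upper bound holds at every discount factor, but attaining it requires patience, and I give no rate of convergence. With finite caps, the bound also uses the assumption that agents observe the internal history and play pure strategies given it. Finally, wages price talent only. Holmstr\"om (1999) and H\"orner and Lambert (2021) add expected effort to the wage. That term does not affect incentives when effort is deterministic, and omitting it ensures that all effort here comes from career concerns.

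\section{Conclusion}\label{sec:conc}

For patient agents, the limit on what ratings can achieve is given by a one-period formula, separately for each agent and regardless of publicity. In the standard Gaussian model with uncapped effort there is no limit. Two questions remain open: the optimal system at a fixed discount factor, and the counterpart of \eqref{eq:cap} under Holmstr\"om's technology when effort is capped.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}
\section*{Appendix}

When a proof concerns one agent, I drop his subscript. I write $[x]_M$ for $x$ truncated to $[-M,M]$.

\begin{alemma}\label{lem:scores}
(i) Every $a\in A_i$ has a break-even score that depends on own output only and makes $a$ uniquely optimal.

(ii) If $\bar a_i=\infty$, then $F_i(\lambda)=\infty$ for all $\lambda<\infty$.

(iii) If $\bar a_i<\infty$ and $0<\lambda<\infty$, then $F_i(\lambda)$ is unchanged when boundedness of $g$ is weakened to $\E g(X+ae_i)^2<\infty$.
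\end{alemma}

\begin{proof}
Write $\E_{a'}g$ for $\E g(X+a'e_i)$.

(i) For small $s>0$, let $\chi>0$ and $\vartheta$ be the modulus and argument of the characteristic function of $X_i$ at $s$, and let $\phi=\arcsin(sa)$. Define
\[
h(y)=c(a)+\frac{\cos\phi-\chi^{-1}\cos\big(s(y_i-a)+\phi-\vartheta\big)}{\gamma s^2}.
\]
Then $\E_{a'}h=c(a)+[\cos\phi-\cos(s(a'-a)+\phi)]/(\gamma s^2)$. At $a'=a$ this has value $c(a)$ and slope $a/\gamma$. Its second derivative is below $1/\gamma$ except at isolated points. So $\E_{a'}h-c(a')$ is strictly concave, with maximum zero at $a$.

(ii) Let $v=\Var(X_i)$. As $s\to0$, $\vartheta=o(s)$ and $\chi^{-1}=1+vs^2/2+o(s^2)$. Hence $h(y)\to(y_i^2-v)/(2\gamma)$ pointwise and $\inf h\to-v/(2\gamma)$. For $\lambda>0$, bounded convergence gives
\[
\E_ae^{-\lambda h}\to\E\exp\Big(-\lambda\frac{(X_i+a)^2-v}{2\gamma}\Big),
\]
and the right side tends to zero as $a\to\infty$. The case $\lambda=0$ follows from (i).

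(iii) For any $g$ with $\E_ag^2<\infty$, Cauchy--Schwarz and Assumption~\ref{ass} give $\E_{a'}[g]_M\to\E_{a'}g$ uniformly on $A$ as $M\to\infty$. In particular, $\E_{a'}g$ is continuous in $a'$.

Let $g$ also satisfy \eqref{eq:be}. We may assume $\E_ae^{-\lambda g}<\infty$. Fix $\alpha\in(0,1)$ and put $g_M=(1-\alpha)[g]_M+\alpha h$, with $h$ from (i). The functions $\E_{a'}g_M-c(a')$ converge uniformly to a continuous function whose unique maximizer is $a$, with value zero. Their maximizers $a_M$ and maxima $v_M$ therefore satisfy $a_M\to a$ and $v_M\to0$. Moreover, $g_M-v_M$ is a break-even score for $a_M$.

The likelihood ratio of effort $a_M$ to effort $a$ tends to one in $L^1$, by continuity of translation, and hence in every $L^q$, by Assumption~\ref{ass}. Under effort $a$, $e^{-\lambda g_M}$ converges in $L^{1/(1-\alpha)}$ by dominated convergence. H\"older's inequality now gives
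\[
\E_{a_M}e^{-\lambda g_M}\to\E_ae^{-\lambda((1-\alpha)g+\alpha h)}.
\]
By concavity, $F(\lambda)\ge(1-\alpha)\CE_\lambda(g)+\alpha\CE_\lambda(h)$, with both evaluated under effort $a$. Let $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
Assume $R=R(\lambda)<\infty$. Let $\mu_t=\rho\mu_{t-1}+z_t$ with $\mu_0=0$. On path, $\E[\eta_t\mid\F_t]=(1-\rho)\mu_t$, so $w_t=(1-\rho)\E[\mu_t\mid\M_t]$. Applying Jensen's inequality to each factor,
\[
e^{-\lambda w_t}\,\E[e^{-\lambda\rho\mu_t}\mid\M_t]\le\E[e^{-\lambda\mu_t}\mid\M_t]^{1-\rho}\,\E[e^{-\lambda\mu_t}\mid\M_t]^{\rho}=\E[e^{-\lambda\mu_t}\mid\M_t].
\]
Let $T_t=S_t+\rho\mu_t$. Since $S_{t-1}$ is $\M_t$-measurable and $z_t$ is independent of $\F_{t-1}$,
\[
\E e^{-\lambda T_t}\le\E e^{-\lambda(S_{t-1}+\mu_t)}=e^{\lambda R}\,\E e^{-\lambda T_{t-1}}.
\]
Thus $\CE_\lambda(T_t)\ge-tR$. Finally, $S_t=(1-\rho)\E[T_t\mid\M_t]+\rho S_{t-1}$. The claim follows by concavity and induction, because $R\ge0$.
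\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:risk}]
Fix an internal history through $t-1$. Let $g(y)$ be the expectation of $w_t+\delta V_t-V_{t-1}$ given that history and given that $Y_t$, net of peers' efforts, equals $y$. Then $\E g(X+a_te_i)=c(a_t)$. Wages are bounded in $L^2$ and costs are bounded, so $g$ is square integrable at almost every history.

Suppose the agent chooses $a'$ in period $t$ and then returns to his strategy. Future shocks are independent of the past, so his continuation value given $\F_t$ is still $V_t$. His gain is proportional to $\E g(X+a'e_i)-c(a')$; all expectations are finite by Cauchy--Schwarz. In equilibrium, at almost every history, this gain is nonpositive for all rational $a'\in A$, and hence for all $a'\in A$ by continuity. Lemma~\ref{lem:scores}(iii) gives
\[
\E[e^{-\lambda(w_t+\delta V_t)}\mid\F_{t-1}]\ge e^{-\lambda(V_{t-1}+F(\lambda))}.
\]
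Multiply by $e^{-\lambda S_{t-1}}$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Expected wages are zero, so the average cost equals $-(1-\delta)\E V_0$. I show that it is at most $R(\lambda)+F(\lambda)$ whenever this sum is finite.

For $\lambda=0$, the bound is $c(\bar a)$. For $\lambda=\infty$, note that $w_t\ge-R(\infty)$ almost surely, under any strategy. Never working therefore guarantees the payoff $-R(\infty)$.

For $0<\lambda<\infty$, Lemma~\ref{lem:scores}(ii) lets us assume $\bar a<\infty$. Let $U_t=\CE_\lambda(S_t+V_t)$. Since $S_t+\delta V_t=\delta(S_t+V_t)+(1-\delta)S_t$, concavity and Lemmas~\ref{lem:tails} and~\ref{lem:risk} give
\begin{equation}\label{eq:rec}
U_{t-1}\ge\delta U_t-(1-\delta)tR-F.
\end{equation}
Also,
\[
S_t+V_t\ge\E\Big[(1-\delta)\sum_{s>t}\delta^{s-t-1}S_s\,\Big|\,\F_t\Big]-\frac{c(\bar a)}{1-\delta}.
\]
By Jensen's inequality and Lemma~\ref{lem:tails}, $U_t\ge-tR-(R+c(\bar a))/(1-\delta)$, so $\liminf\delta^tU_t\ge0$. Iterating \eqref{eq:rec} yields $\E V_0\ge U_0\ge-(R+F)/(1-\delta)$.

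(ii) Necessity follows from (i). For sufficiency, note first that $C_i^*>0$. Indeed, a score for a positive effort keeps $F_i$ away from zero near $\lambda=0$, while $R_i$ is nondecreasing and is positive for $\lambda>0$. Proposition~\ref{prop:impl}, proved below, covers the interior of the box, and the sustainable set is closed. The claim about the principal's value follows from (i), Jensen's inequality, and (ii).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:nocap} and~\ref{cor:gauss}]
Corollary~\ref{cor:nocap} follows from Lemma~\ref{lem:scores}(ii) and $F(\infty)=0$. It also covers Corollary~\ref{cor:gauss} when $\bar a=\infty$. Let $\bar a<\infty$. Under normality $R(\lambda)=\lambda\Var(z)/2$. I claim that, for $0<\lambda<\infty$,
\begin{equation}\label{eq:FG}
F(\lambda)=\frac{\bar a^2J}{2(\lambda+\gamma J)}.
\end{equation}
The relative entropy of output under effort $b$ with respect to effort $a$ is $J(a-b)^2/2$. By the entropy (Gibbs) inequality and \eqref{eq:be}, a score for $a$ has certainty equivalent at most $c(b)+J(a-b)^2/(2\lambda)$. Taking $b=a\gamma J/(\lambda+\gamma J)$ proves ``$\le$''.

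For the converse, let $b=\bar a\gamma J/(\lambda+\gamma J)$. The statistic $Z=(\Var(X)^{-1}y)_i/J$ is $N(a',1/J)$ under effort $a'$. Fix $\alpha>0$, let $\Delta(a')=\alpha+(a'-b)^2/(2\gamma)$, and let $k$ be a Lipschitz constant of $\ln\Delta$ on $A$. Put
\[
g=c(b)+\frac b\gamma(Z-b)-\alpha+\Delta(\bar a)\,e^{k(Z-\bar a)-k^2/(2J)}.
\]
Its expectation under $a'$ is $c(a')-\Delta(a')+\Delta(\bar a)e^{-k(\bar a-a')}$. This is at most $c(a')$, with equality at $\bar a$. Dropping the last, positive, term of $g$ shows that its certainty equivalent under $\bar a$ is at least
\[
c(b)+\frac{b(\bar a-b)}{\gamma}-\frac{\lambda b^2}{2\gamma^2J}-\alpha=\frac{\bar a^2J}{2(\lambda+\gamma J)}-\alpha.
\]
Lemma~\ref{lem:scores}(iii) now gives \eqref{eq:FG}.

The sum $R+F$ is convex. If $\bar a\le a^\circ$, it is minimized at $\lambda=0$, with value $c(\bar a)$. Otherwise it is minimized at $\lambda=\gamma J(\bar a/a^\circ-1)$, with value $a^\circ(2\bar a-a^\circ)/(2\gamma)$.
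\end{proof}

\medskip
\noindent\textbf{The ledger.} The next lemma serves both technologies. Divide time into cycles of $\ell$ periods and let $\beta=\delta^\ell$. A public rating $r_k$ is issued at the end of cycle $k$, and $r^k=(r_1,\dots,r_k)$. A \textbf{scheme} consists of an effort plan for each agent during a cycle and a bounded vector $g$ of scores, which is a function of that cycle's outputs. I denote a scheme by its score and require three properties.

\begin{enumerate}
\item[(S1)] On path there are i.i.d.\ shocks $\omega_k$. Each is independent of the internal history before cycle $k$ and can be computed from the internal history at its end. Under each scheme, the on-path score is a function of $\omega_k$.
\item[(S2)] There are an integrable, mean-zero $z_k=z(\omega_k)$ and $\varrho\in[0,1)$ such that, with $\mu_0=0$ and $\mu_k=\varrho\mu_{k-1}+z_k$,
\[
\sum_t\delta^{t-1}w_t=\theta\sum_k\beta^{k-1}\nu_k,\qquad\nu_k\equiv\E[\mu_k\mid r^k]-\varrho\,\E[\mu_{k-1}\mid r^{k-1}],
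\]
where the constant $\theta$ tends to one as $\delta\to1$.
\item[(S3)] Schemes break even. If the other agents follow their plans, agent $i$'s expected score is at most his expected cost in the cycle, discounted to its start, whatever he does in the cycle or did before. Equality holds on path.
\end{enumerate}

Expectations and certainty equivalents of scores refer to their on-path distributions. Outputs have positive densities under all strategies, so a score lies almost surely in the support of its on-path distribution even after a deviation.

\begin{alemma}\label{lem:ledger}
Let $C\in\R^n$. Suppose that for every $\lambda\in[0,\infty]$ and every unit vector $u$, some scheme that does not depend on $\delta$ satisfies \eqref{eq:H}. Then there are a finite family $\G$ of these schemes, a finite set of grades, and $\kappa>0$ with the following property. Given $\tau\in(0,\kappa]$ and $B_0<\infty$, for all $\delta$ close enough to one and every scheme $g^0$ with $|g^0|\le B_0$, some public rating system with these grades has an equilibrium in which each cycle uses $g^0$ or a scheme in $\G$. The discounted frequency of cycles not using $g^0$ is at most $(|\E g^0-C|+2\tau)/\kappa$.
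\end{alemma}

\begin{proof}
\textit{Step 1: Finite reduction.} Let $z^{(m)}$ be the conditional expectations of $z$ on an increasing sequence of finite partitions that generates $\sigma(z)$. By Jensen's inequality, martingale convergence, and Fatou's lemma, $\CE_\lambda(u\cdot z^{(m)})$ decreases to $\CE_\lambda(u\cdot z)$ for each $(\lambda,u)$. For a bounded random vector $Z$, $\CE_\lambda(u\cdot Z)$ is continuous on the compact set $[0,\infty]\times\{|u|=1\}$. A finite subcover therefore yields a finite-valued $\hat z=\E[z\mid\hat z]$, a finite family $\G$, and $\kappa\in(0,1]$ such that every $(\lambda,u)$ has a scheme $g_{\lambda,u}\in\G$ with
\begin{equation}\label{eq:margin}
u\cdot C+4\kappa\le\CE_\lambda(u\cdot g_{\lambda,u})-\CE_\lambda(u\cdot\hat z).
\end{equation}
Ties here and below are broken by a fixed order. The grades are the values $r$ of $\hat z$, with probabilities $p(r)\ge\underline p>0$.

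Choose $B\ge1+|C|+\max|r|+\sup|g|$ for all scores in $\G$ and all scores bounded by $B_0$. Choose $\lambda_1\ge1$ with $e^{\kappa\lambda_1}\ge1/\underline p$. Constants in $O(\cdot)$ depend only on $B$. The remaining parameters are chosen in this order.
\begin{itemize}
\item $\lambda_0\in(0,1/(8B)]$ is small, as required in Steps 2 and 5. Define $\pi\in(0,1)$ by $(1-\pi)^2=e^{-\kappa\lambda_0}$, and let $K=e^{\lambda_0B/\pi}/(\pi(1-\pi))$.
\item $L\ge2B$ satisfies $\lambda_1B^2/L\le\kappa\lambda_0$ and $2B^2/(\pi^2L)\le\tau$.
\item $H\ge2(L+B/\pi)$ satisfies $e^{\lambda_0(H/2-L)}\ge K$ and $\lambda_0e^{\lambda_0H/2}\ge1/\underline p$.
\item $\delta$ is close to one, as required in Step 3.
\end{itemize}
Define $\psi$ by $\psi(L)=0$, with $\psi'$ equal to $\lambda_0$ on $[0,H]$, rising linearly to $\lambda_1$ on $[H,2H]$, and constant afterward. Let $\Psi(D)=\psi(|D|)$.

\medskip
\textit{Step 2: The rating system.} Start at $D_1=0$. At a ledger $D=D_k\neq0$, write $u=D/|D|$ and $\lambda=\psi'(|D|)$. There are four zones.
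\begin{itemize}
\item \emph{Core}, $|D|\le L$. Use $g^0$ and report $\hat z(\omega_k)$.
\item \emph{Near}, $L<|D|\le H$. Use $g=g_{0,u}$. With probability $1-2B\lambda_0$, report $\hat z(\omega_k)$. Otherwise draw $r$ with probabilities $p(r)(1-u\cdot b(r)/(2B))$, where $b(r)=r-\E[g\mid\hat z=r]+\E g$. These are probabilities because $|b|\le2B$ and $\E b(\hat z)=0$.
\item \emph{Far}, $H<|D|<2H$. Use $g_{\lambda,u}$ and draw $r$ with probabilities proportional to $p(r)e^{-\lambda u\cdot r}$.
\item \emph{Outer}, $|D|\ge2H$. Use $g_{\infty,u}$ and report a grade that minimizes $u\cdot r$.
\end{itemize}
The principal always computes $\omega_k$ as if plans had been followed. These rules determine the on-path law through $r_k$, and hence $\nu_k$ as a function of $r^k$. With $g_k$ the realized score, let
\begin{equation}\label{eq:ledger}
\widetilde D=(D_k+C-g_k+\theta\nu_k)/\beta.
\end{equation}
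If $D_k$ is outside the core, set $D_{k+1}=\widetilde D$. If $D_k$ is in the core, let $\widehat D$ be the projection of $\widetilde D$ on the core. Set $D_{k+1}=\widehat D$ with probability $1-\pi$, and $D_{k+1}=\widehat D+(\widetilde D-\widehat D)/\pi$ otherwise. This lottery has mean $\widetilde D$. The definition is recursive, so no fixed point is involved.

Let $Q_D(r,\omega)\le1/\underline p$ be the probability of grade $r$ given $(D,\omega)$, divided by $p(r)$. For every $D$ outside the core and every $r$,
\begin{equation}\label{eq:key}
\E_\omega\big[Q_D(r,\omega)\,e^{\lambda u\cdot(C-g+r)}\big]\le e^{-3\kappa\lambda}.
\end{equation}
In the far zone, the left side equals $\exp\{\lambda[u\cdot C-\CE_\lambda(u\cdot g)+\CE_\lambda(u\cdot\hat z)]\}$, and \eqref{eq:margin} applies. In the outer zone, the reported grade satisfies
\begin{equation}\label{eq:sure}
u\cdot(C-g+r)\le-4\kappa\quad\text{almost surely},
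\end{equation}
and $Q_D\le e^{\kappa\lambda_1}$. In the near zone, $\lambda=\lambda_0$ and
\[
Q_D=(1-2B\lambda_0)\frac{\mathbf 1\{\hat z=r\}}{p(r)}+\lambda_0\big(2B-u\cdot b(r)\big).
\]
Expanding the exponential, the left side of \eqref{eq:key} equals
\[
1-\lambda_0u\cdot b(r)+\lambda_0u\cdot\big(C-\E[g\mid\hat z=r]+r\big)+O(\lambda_0^2)=1+\lambda_0u\cdot(C-\E g)+O(\lambda_0^2).
\]
By \eqref{eq:margin} at $\lambda=0$, this is at most $e^{-3\kappa\lambda_0}$ for small $\lambda_0$.

\medskip
\textit{Step 3: One cycle.} Steps 3--5 prove by induction on $k$ that every sequence $r^k$ has positive probability and that
\begin{equation}\label{eq:ind}
|D_k|\le2H+B\ \text{ almost surely},\qquad|\nu_k-r_k|\le\tau/2\ \text{ for every }r^k.
\end{equation}
This holds for $k=1$, where $\nu_1=r_1$. Suppose it holds through $k$, and write $D=D_k$ and $D'=D_{k+1}$. For $\delta$ close to one, uniformly in $k$, \eqref{eq:ledger} gives
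\begin{equation}\label{eq:err}
|\widetilde D-D-(C-g_k+r_k)|\le\tau,\qquad\text{so}\qquad|\widetilde D-D|\le B.
\end{equation}
From the core, $|D'|\le L+B/\pi\le H/2$. From the near and far zones, $|D'|\le2H+B$. From the outer zone, \eqref{eq:sure} gives $|D'|^2\le|D|^2-6\kappa|D|+B^2\le|D|^2$. So the first half of \eqref{eq:ind} holds at $k+1$. This argument is pathwise, so it also applies after any deviation.

On $\{|D|\ge L/2\}$, the Hessian of $\Psi$ has norm at most $2\lambda_1/L$. Hence, outside the core,
\begin{equation}\label{eq:taylor}
\Psi(D')\le\Psi(D)+\lambda u\cdot(D'-D)+\kappa\lambda_0.
\end{equation}
Combining \eqref{eq:key}, \eqref{eq:err}, and \eqref{eq:taylor}, for every $D$ outside the core and every grade $r$,
\begin{equation}\label{eq:contract}
\E_\omega\big[Q_D(r,\omega)\,e^{\Psi(D')}\big]\le e^{-\kappa\lambda}e^{\Psi(D)}\le(1-\pi)^2e^{\Psi(D)}.
\end{equation}

\medskip
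\textit{Step 4: The market's belief about the ledger.} Fix a sequence of grades, and let $\E_k$ denote on-path expectation given $r^k$. Put $\Lambda_k=\Pr(r^k)/\prod_{j\le k}p(r_j)$ and
\[
W^{\rm in}_k=\Lambda_k\,\E_k\mathbf 1\{|D_{k+1}|\le L\},\qquad W^{\rm out}_k=\Lambda_k\,\E_k\big[e^{\Psi(D_{k+1})}\mathbf 1\{|D_{k+1}|>L\}\big].
\]
From the core, $\E_\omega Q_D=1$, the ledger stays in the core with probability at least $1-\pi$, and $\Psi(D')\le\lambda_0B/\pi$. Together with \eqref{eq:contract}, this gives
\[
W^{\rm in}_k\ge(1-\pi)W^{\rm in}_{k-1},\qquad W^{\rm out}_k\le(1-\pi)^2W^{\rm out}_{k-1}+e^{\lambda_0B/\pi}W^{\rm in}_{k-1}.
\]
Since $W^{\rm in}_0=1$ and $W^{\rm out}_0=0$, it follows that $W^{\rm out}_k\le KW^{\rm in}_k\le K\Lambda_k$. Define
\[
\Theta(D)=\max\{1,e^{\Psi(D)-\psi(H/2)}\}.
\]
By the choice of $H$,
\begin{equation}\label{eq:theta}
\E_k\Theta(D_{k+1})\le2,\qquad\text{and}\qquad\lambda_0\Theta(D)\ge1/\underline p\ \text{ when }|D|>H.
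\end{equation}

\medskip
\textit{Step 5: The market's belief about talent.} Let $\bar Q_D(r)=\E_\omega Q_D(r,\omega)$. For all $D$ and $r$,
\begin{equation}\label{eq:Qbar}
|\bar Q_D(r)-1|\le2B\lambda_0\Theta(D),\qquad|\E_\omega[zQ_D(r,\omega)]-r|\le2B^2\lambda_0\Theta(D).
\end{equation}
In the core both left sides vanish. In the near zone they equal $\lambda_0|u\cdot b(r)|$ and $2B\lambda_0|r|$. Beyond $H$ they are at most $1/\underline p$ and $|r|$, and \eqref{eq:theta} applies.

Next I bound $M_k\equiv\E_k[|\mu_k|\Theta(D_{k+1})]$. In every zone,
\[
\Theta(D')\le e^{\lambda_1B}\Theta(D),\qquad\E_\omega[Q_D\Theta(D')]\le(1+O(\lambda_0))\Theta(D).
\]
From the core, both hold because $\Theta(D')=1$. Elsewhere the first holds because $\Psi$ is $\lambda_1$-Lipschitz. In the near zone, the second follows from \eqref{eq:taylor} and $\bar Q_D\le1+2B\lambda_0$. Beyond $H$, it follows from \eqref{eq:contract}, because $|D'|\ge H/2$.

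Let $K_1=e^{\lambda_1B}\E|z|/\underline p$, which does not depend on $\lambda_0$. By \eqref{eq:theta} and \eqref{eq:Qbar}, $\E_{k-1}\bar Q_{D_k}(r_k)\ge1-4B\lambda_0$. Bayes' rule and $|\mu_k|\le\varrho|\mu_{k-1}|+|z_k|$ give, for small $\lambda_0$,
\[
M_k\le\frac{\varrho(1+O(\lambda_0))M_{k-1}+2K_1}{1-4B\lambda_0}\le\frac{1+\varrho}{2}M_{k-1}+4K_1.
\]
Since $M_0=0$, we get $M_k\le\bar M\equiv8K_1/(1-\varrho)$.

Now take any next grade $r$, and write $Q$ and $\bar Q$ for the kernels at $(D_{k+1},r)$. The grade has conditional probability $p(r)\E_k\bar Q>0$, and Bayes' rule gives
\[
\nu_{k+1}=\frac{\E_k[z_{k+1}Q]+\varrho\,\E_k[(\mu_k-\E_k\mu_k)(\bar Q-1)]}{\E_k\bar Q}.
\]
By \eqref{eq:theta} and \eqref{eq:Qbar}, the denominator is $1+O(\lambda_0)$ and the first term of the numerator is $r+O(\lambda_0)$. The second term has norm at most $6B\lambda_0\bar M$. Thus $|\nu_{k+1}-r|=O(\lambda_0(1+\bar M))$, which is at most $\tau/2$ for small $\lambda_0$. This completes the induction.

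\medskip
\textit{Step 6: Equilibrium.} Under any unilateral deviation, the ledger is bounded and its lotteries are fair. Multiply \eqref{eq:ledger} by $\beta^k$, take expectations, and sum over $k$. The ledger terms telescope to zero, so (S2) gives
\[
\E\sum_t\delta^{t-1}w_t=\E\sum_k\beta^{k-1}(g_k-C).
\]
By (S3), agent $i$'s expected discounted wages net of costs are at most $-C_i/(1-\beta)$, with equality if he follows the plans. So following them is an equilibrium.

\medskip
\textit{Step 7: Time outside the core.} Let $\Phi(D)=|D|^2/(2L)$ in the core and $\Phi(D)=|D|-L/2$ outside. Its gradient has norm at most one and is $(1/L)$-Lipschitz. Condition on the internal history before a cycle, on path.

In the core, $\E r=0$ and $|D'-D|\le2B/\pi$. By \eqref{eq:err}, $\Phi$ rises in expectation by at most $d\equiv|\E g^0-C|+2\tau$. Outside the core, average \eqref{eq:key} with weights $p(r)$ and apply Jensen's inequality to get $u\cdot\E(C-g+r)\le-3\kappa$. There $\Phi$ changes in expectation by at most $-3\kappa+\tau+B^2/(2L)\le-\kappa$.

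Since $\Phi\ge0=\Phi(D_1)$, we obtain $\sum_{k\le T}\Pr(|D_k|>L)\le Td/\kappa$ for every $T$. Summation by parts gives $(1-\beta)\sum_k\beta^{k-1}\Pr(|D_k|>L)\le d/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:impl}]
Take $\ell=1$, $\omega_t=X_t$, and $\varrho=\rho$. Then $w_t=(1-\rho)\sum_{s\le t}\rho^{t-s}\nu_s$, so (S1) and (S2) hold with $\theta=(1-\rho)/(1-\delta\rho)$. Let $C_i=c_i(a_i)\in(0,C_i^*)$. I verify \eqref{eq:H}, using $\CE_\lambda(u\cdot z)\le0$.

If $u=e_i$, give the other agents zero effort and zero scores. A suitable score for $i$ exists because $C_i<R_i(\lambda)+F_i(\lambda)$. If $u=-e_i$, give everyone zero effort and zero scores.

Otherwise $u$ has at least two nonzero coordinates. If $u_j>0$, choose $b_j\in A_j$ with $c_j(b_j)>C_j$, which is possible because $C_j^*\le c_j(\bar a_j)$. If $u_j\le0$, let $b_j=0$. Start from own-output scores $h_j$ for these efforts. For each $j$, pick $j'\ne j$ with $u_{j'}\ne0$ and add
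\[
-\frac{u_j}{u_{j'}}\big(h_j-c_j(b_j)\big)
\]
to the score of $j'$. This term has mean zero whatever $j'$ does, so (S3) holds. The resulting scores satisfy $u\cdot g=\sum_ju_jc_j(b_j)>u\cdot C$ surely.

Finally, let $g^0$ consist of own-output scores for $a$, so that $\E g^0=C$. Apply Lemma~\ref{lem:ledger} with $\tau$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Since $P\preceq\rho^2P+\Sigma_\xi$, we have $\Var(\eta_{it})\le v\equiv(\Sigma_\xi)_{ii}/(1-\rho^2)$ for all $t$. With $w_0=0$, the increments $w_t-\rho w_{t-1}$ are martingale differences for the market, with variances at most $v$. Hence
\[
W_s\equiv\frac1{1-\delta\rho}\sum_{t\ge s}\delta^{t-s}(w_t-\rho w_{t-1})\qquad\text{satisfies}\qquad\Var(W_s)\le\frac{v}{(1-\rho)^2(1-\delta^2)}.
\]
Discounted wages equal $\delta^{s-1}W_s$ plus terms determined before period $s$. For $t\ge s$ with $a_t>0$, the first-order condition is therefore
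\[
\delta^{t-s}a_t/\gamma=\E[W_s(\Sigma_\varepsilon^{-1}\varepsilon_t)_i].
\]
Bessel's inequality gives $\sum_{t\ge s}\delta^{2(t-s)}a_t^2\le\gamma^2(\Sigma_\varepsilon^{-1})_{ii}\Var(W_s)$. Add these inequalities with weight one for $s=1$ and weight $(1-\delta)\delta^{s-1}$ for $s\ge2$. The left sides sum to $\sum_t\delta^{t-1}a_t^2$, and the weights sum to $1+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:folk}]
By closedness, assume that every $a_i>0$. Fix $\ell\ge2$ and let $C_i=(\ell-1)c_i(a_i)$.

\textit{Shocks.} Let $X_t=\eta_t+\varepsilon_t$ and $m_t=\E[\eta_t\mid X_1,\dots,X_t]$. The steady-state Kalman filter gives
\[
X_t=\rho m_{t-1}+\zeta_t,\qquad m_t=\rho m_{t-1}+G\zeta_t,\qquad m_0=0,
\]
where the innovations $\zeta_t$ are i.i.d.\ nondegenerate normal and $G$ is invertible. Number the periods of a cycle $1,\dots,\ell$, and let $\omega=(\zeta_1,\dots,\zeta_\ell)$. For $j<j'$, the difference $X_j-\rho^{j-j'}X_{j'}$ is a linear function of $\omega$, because the inherited estimate cancels. All scores below depend only on such differences of outputs, which gives (S1). Property (S2) holds with
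\[
z=\frac1{1-\rho}\sum_{j\le\ell}\rho^{\ell-j}G\zeta_j,\qquad\varrho=\rho^\ell,\qquad\theta=\frac{\delta^{\ell-1}(1-\rho)}{1-\delta\rho},
\]
since $w_t=(1-\rho)\sum_{k:\,k\ell\le t}\rho^{t-k\ell}\nu_k$. Each $z_i$ is nondegenerate normal.

\textit{Corrective schemes.} Ask agent $i$ to exert $b\ge0$ in the first period of the cycle and zero afterward. For any efforts $x_1,x_2$ in the first two periods,
\[
Y_{i1}-Y_{i2}/\rho=x_1-x_2/\rho+N,\qquad N\equiv\varepsilon_{i1}-(\xi_{i2}+\varepsilon_{i2})/\rho,
\]
where $N$ is centered normal and independent of the history before the cycle. Choose $q\in[b,b+\E|N|]$ with $\E(q-|N|)^+=b$. Let the score be $h(Y_{i1}-Y_{i2}/\rho)$, where
\[
h(x)=c(b)+\frac1\gamma\int_b^x(q-|y-b|)^+\,dy.
\]
The function $h$ is bounded and nondecreasing. The map $x\mapsto\E h(x+N)$ has value $c(b)$ and slope $b/\gamma$ at $b$, and second derivative at most $1/\gamma$. Thus $\E h(x+N)\le c(x)$ for all $x\ge0$. Later effort cannot raise the score, so (S3) holds for every $\delta$.

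As $b\to\infty$, $\inf h=(b^2-q^2)/(2\gamma)\ge-O(b)$ and $h(b/2)\ge b^2/(8\gamma)-O(b)$. For $0<\lambda<\infty$, therefore,
\[
\E e^{-\lambda h(b+N)}\le e^{O(b)}\Big(\Pr(N<-b/2)+e^{-\lambda b^2/(8\gamma)}\Big)\to0.
\]
This gives \eqref{eq:H} for $u=e_i$ and every finite $\lambda$. For $\lambda=\infty$, it holds because $\essinf z_i=-\infty$. All other directions are handled as in the proof of Proposition~\ref{prop:impl}, using these own-output scores. Lemma~\ref{lem:ledger} thus supplies $\G$ and $\kappa$, which do not depend on the target scheme defined next.

\textit{Target scheme.} For agent $i$ with target $a=a_i$, let
\[
Z=\frac a\gamma\sum_{j<\ell}\delta^{j-1}\big(Y_{ij}-a-\rho^{j-\ell}Y_{i\ell}\big).
\]
Consider maximizing the expectation of $[Z]_M$ minus the cycle's discounted cost, with each effort a function of the cycle's earlier innovations. The reward is bounded and continuous, and efforts can be restricted to a compact set. Backward induction therefore yields a measurable optimal plan, with some value $v$. Use this plan and the score $g_i^0=[Z]_M-v$, which is bounded by $2M$.

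Even after deviating, the agent observes only functions of the pre-cycle history and the innovations so far. The pre-cycle history is independent of $\omega$ and does not otherwise enter $Z$. So he cannot obtain more than $v$, and (S3) holds.

The optimal plan has zero effort in period $\ell$. Write its other efforts as $a+d_j$, and let $\Delta=(a/\gamma)\sum_{j<\ell}\delta^{j-1}d_j\ge-\ell a^2/\gamma$. Then $Z=\Delta+N'$, where $N'$ is centered normal with variance bounded in $\delta$. The plan costs $\Delta+\sum_{j<\ell}\delta^{j-1}d_j^2/(2\gamma)$ more than the plan $d=0$, whose expected reward is $\E[N']_M=0$. Optimality gives
\[
\frac1{2\gamma}\E\sum_{j<\ell}\delta^{j-1}d_j^2\le\E\big([Z]_M-Z\big)\le\E\big(\ell a^2/\gamma-M-N'\big)^+.
\]
The right side tends to zero as $M\to\infty$, uniformly in $\delta$. By (S3), $\E g^0$ equals the vector of expected discounted costs, so $\E g^0\to C$ as $M\to\infty$ and $\delta\to1$.

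\textit{Conclusion.} Take $M$ large, $\tau$ small, and then $\delta$ close to one in Lemma~\ref{lem:ledger}. Cycles that use $\G$ have arbitrarily small discounted frequency, and their efforts are bounded independently of $M$, $\tau$, and $\delta$. In the other cycles, effort is arbitrarily close to the target in mean square, except in the rest period. So $(1-\delta)\sum_t\delta^{t-1}\E|a_t-a|^2\le2|a|^2/\ell$ for all $\delta$ close enough to one. Since $\ell$ is arbitrary, $a$ is sustainable.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} Bar-Isaac, Heski, and Joyee Deb. 2021. ``Reputation with Opportunities for Coasting.'' \textit{Journal of the European Economic Association} 19 (1): 200--236.
\bibitem{Bl} Blackwell, David. 1956. ``An Analog of the Minimax Theorem for Vector Payoffs.'' \textit{Pacific Journal of Mathematics} 6 (1): 1--8.
\bibitem{Ch} Chassang, Sylvain. 2013. ``Calibrated Incentive Contracts.'' \textit{Econometrica} 81 (5): 1935--1971.
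\bibitem{DJT} Dewatripont, Mathias, Ian Jewitt, and Jean Tirole. 1999. ``The Economics of Career Concerns, Part I: Comparing Information Structures.'' \textit{Review of Economic Studies} 66 (1): 183--198.
\bibitem{Ek} Ekmekci, Mehmet. 2011. ``Sustainable Reputations with Rating Systems.'' \textit{Journal of Economic Theory} 146 (2): 479--503.
\bibitem{Fa} Fama, Eugene F. 1980. ``Agency Problems and the Theory of the Firm.'' \textit{Journal of Political Economy} 88 (2): 288--307.
\bibitem{FL} Fudenberg, Drew, and David K. Levine. 1994. ``Efficiency and Observability with Long-Run and Short-Run Players.'' \textit{Journal of Economic Theory} 62 (1): 103--135.
\bibitem{FLM} Fudenberg, Drew, David K. Levine, and Eric Maskin. 1994. ``The Folk Theorem with Imperfect Public Information.'' \textit{Econometrica} 62 (5): 997--1039.
\bibitem{Go} Gossner, Olivier. 2011. ``Simple Bounds on the Value of a Reputation.'' \textit{Econometrica} 79 (5): 1627--1641.
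\bibitem{Ho} Holmstr\"om, Bengt. 1999. ``Managerial Incentive Problems: A Dynamic Perspective.'' \textit{Review of Economic Studies} 66 (1): 169--182.
\bibitem{HL} H\"orner, Johannes, and Nicolas S. Lambert. 2021. ``Motivational Ratings.'' \textit{Review of Economic Studies} 88 (4): 1892--1935.
\bibitem{KG} Kamenica, Emir, and Matthew Gentzkow. 2011. ``Bayesian Persuasion.'' \textit{American Economic Review} 101 (6): 2590--2615.
\bibitem{Mi} Mirrlees, James A. 1999. ``The Theory of Moral Hazard and Unobservable Behaviour: Part I.'' \textit{Review of Economic Studies} 66 (1): 3--21.
\bibitem{Ra} Radner, Roy. 1985. ``Repeated Principal-Agent Games with Discounting.'' \textit{Econometrica} 53 (5): 1173--1198.
\bibitem{Ro} Rodina, David. 2017. ``Information Design and Career Concerns.'' Working paper.
\bibitem{SS} Saeedi, Maryam, and Ali Shourideh. 2020. ``Optimal Rating Design under Moral Hazard.'' arXiv:2008.09529.
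\bibitem{SpS} Spear, Stephen E., and Sanjay Srivastava. 1987. ``On Repeated Moral Hazard with Discounting.'' \textit{Review of Economic Studies} 54 (4): 599--617.
\bibitem{SW} Sugaya, Takuo, and Alexander Wolitzky. 2023. ``Monitoring versus Discounting in Repeated Games.'' \textit{Econometrica} 91 (5): 1727--1761.
\bibitem{Vo} Vong, Allen. 2019. ``The Dual Role of Ratings.'' Working paper, Yale University.
\bibitem{Yi} Yildirim, Huseyin. 2026. ``Rating Multiple Agents with Career Concerns.'' arXiv:2610.24819.
\end{thebibliography}

\end{document}
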